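# The representability problem for Noetherian PI algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every left Noetherian PI algebra over a field embeds in a matrix algebra over a commutative algebra. The coefficient algebra cannot always be a field: over every field there is a local Artinian PI algebra of length two that embeds in no matrix ring over a field. Field coefficients do suffice for left Noetherian PI algebras of finite Gelfand–Kirillov dimension over a perfect field.

## 1. Introduction

Rings have an identity, homomorphisms preserve it, and modules are left modules. An algebra over a field $k$ is *representable* if it embeds as a $k$-algebra in $M_n(L)$ for some field $L\supseteq k$. It is *weakly representable* if it embeds as a $k$-algebra in $M_n(C)$ for some commutative $k$-algebra $C$.

Such algebras satisfy a polynomial identity. The converse fails even for affine (that is, finitely generated) algebras [Sm]. The representability problem asks whether every left Noetherian PI algebra is representable, or at least weakly representable. Greenfeld and Rowen [GR] record it as open, even for Artinian algebras. The best previous results known to us are the following.

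* Anan'in [An]: affine left Noetherian PI algebras are representable.
* Rowen and Small [RS]: Noetherian algebras that are finite over their centres embed in matrix rings over fields.
* Amitsur, Rowen and Small [RS, §6]: semiprimary PI algebras whose radical has square zero are weakly representable. This fails when the radical has cube zero [GR].
* Greenfeld and Rowen [GR]: left Noetherian algebras $R$ with a suitable large subalgebra are representable. This includes the case where $R/\operatorname{Nil}(R)$ is affine of linear growth.

We settle both forms of the problem.

**Theorem A.** *Every left Noetherian PI algebra over any field is weakly representable.*

Let $\mathfrak p$ be a prime ideal of a PI algebra $R$, and let $K_{\mathfrak p}$ be the fraction field of the centre of $R/\mathfrak p$. By Posner's theorem [MR, 13.6.5], inverting the nonzero central elements of $R/\mathfrak p$ gives a finite-dimensional central simple $K_{\mathfrak p}$-algebra. We write $\Omega_{K/k}$ for the module of Kähler differentials.

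**Theorem B.** *Let $R$ be a left Noetherian PI algebra over $k$. Suppose that each $K_{\mathfrak p}$ is either finitely generated over $k$, or separable over $k$ with $\Omega_{K_{\mathfrak p}/k}$ finite-dimensional. Then $R$ is representable. This applies in particular if*

1. *$R/\operatorname{Nil}(R)$ is affine, or*
2. *$k$ is perfect and $R/\operatorname{Nil}(R)$ has finite Gelfand–Kirillov dimension.*

**Theorem C.** *Let $K/k$ be a field extension with $\Omega_{K/k}$ infinite-dimensional, for example $K=k(t_1,t_2,\dots)$. There is a local PI $k$-algebra with residue field $K$, of length two on each side, that has no ring embedding in $M_n(C)$ for any $n$ and any commutative Noetherian ring $C$.*

Thus, for $k$ perfect, all local left Artinian $k$-algebras with residue field $K$ are representable if and only if $\dim_K\Omega_{K/k}<\infty$.

**Method.** Our construction in Section 5 resembles the embedding theorem of Carvalho, Koenig, Lomp and Shalile for affine cellular algebras [CKLS]. Such an algebra has a chain of ideals whose layers are matrix spaces $J=M_n(B)$ with product $x*y=x\psi y$. When the determinants $\det\psi$ are non-zero-divisors, they use the adjugate matrices $\psi^+$ to embed the algebra, layer by layer, in a product of matrix rings. In effect, $e=\psi^+/\det\psi$ is a right identity for $J$ that lies in a slightly larger module.

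We show that every left Noetherian PI algebra has a chain of ideals with such right identities, although its layers may have zero multiplication. The obstruction to finding $e$ in a sufficiently small module lies in an $\operatorname{Ext}^2$ group. We remove it by an induction modelled on Serre's argument for extensions of good groups [Se, I, §2.6]. Our triangular matrix constructions are in the spirit of Lewin [Le] and Bergman–Vovsi [BV].

## 2. Proof of Theorem C

The example is a first-order deformation of $K$ along a bilinear form of infinite rank on $\Omega_{K/k}$.

Choose $x_1,y_1,x_2,y_2,\ldots\in K$ with linearly independent differentials, and extend these differentials to a basis of $\Omega_{K/k}$. Let $\partial_i(a)$ and $\partial_i'(a)$ be the coefficients of $dx_i$ and $dy_i$ in $da$. The sum
$$\psi(a,b)=\sum_i\partial_i(a)\,\partial_i'(b)$$
is finite, and $\psi$ is a $k$-derivation in each variable. Hence
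$$a\psi(b,c)-\psi(ab,c)+\psi(a,bc)-\psi(a,b)c=0 .$$
So $R=K\oplus K\varepsilon$ is an associative $k$-algebra under
$$(a+a'\varepsilon)*(b+b'\varepsilon)=ab+\bigl(ab'+a'b+\psi(a,b)\bigr)\varepsilon .$$
The ideal $K\varepsilon$ has square zero and is simple on each side, and $R/K\varepsilon=K$. Thus $R$ is local of length two on each side, and it satisfies $[X_1,X_2][X_3,X_4]=0$. In $R$ we have $[x_i,y_i]=\varepsilon$, and $[x_i,y_j]=0$ for $i\ne j$.

Let $\rho:R\to M_n(C)$ be a ring homomorphism with $C$ commutative Noetherian. For some $m$, the matrix $\rho(x_m)$ is a $C$-linear combination of the $\rho(x_i)$ with $i<m$. These all commute with $\rho(y_m)$. Therefore $\rho(\varepsilon)=[\rho(x_m),\rho(y_m)]=0$. ∎

Taking $K=\mathbb F_p(t_1,t_2,\dots)$ and $k=K^p$ gives a locally finite-dimensional example. So perfectness cannot be dropped from Theorem B(2).

## 3. Layered modules

From now on $R$ is a left Noetherian PI algebra over $k$. Fix an algebraically closed field $L\supseteq k$ so large that every $K_{\mathfrak p}$ has a $k$-embedding in $L$. For a subfield $k_0\subseteq k$, put
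$$A=R\otimes_{k_0}L .$$
It is free as a left and as a right $R$-module. Dimensions of $A$-modules are taken over $L$.

Call an $A$-module *layered* if it is annihilated by a finite product of ideals of finite codimension. Every ideal of finite codimension contains a product of maximal ideals $\mathfrak m$ with $A/\mathfrak m\cong M_d(L)$ for various $d$. So a module is layered exactly when it has a finite filtration with factors $L^d\otimes_L V$, where $L^d$ is a simple $A$-module and $V$ is a vector space, possibly of infinite dimension.

We treat two settings together.

* **Setting I.** $k_0$ is the prime field of $k$, and $\mathcal F$ is the class of layered $A$-modules.
* **Setting II.** $k_0=k$, the hypothesis of Theorem B holds, and $\mathcal F$ is the class of finite-dimensional $A$-modules.

In both settings, each $K_{\mathfrak p}$ is separable or finitely generated over $k_0$. Both settings pass to quotients $R/N$. The class for $R/N$ consists of the members of $\mathcal F$ annihilated by $N$.

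An *enlargement* of $Y\in\mathcal F$ is an injective $A$-linear map $Y\to Y'$ with $Y'\in\mathcal F$. We use four facts.

**(F1)** The class $\mathcal F$ is closed under submodules, quotients and extensions.

**(F2)** If $Y_0\subseteq Y\in\mathcal F$, then an enlargement of $Y_0$ gives an enlargement of $Y$ by pushout.

**(F3)** If $N$ is an ideal of $R$ and $Y\in\mathcal F$, then $\operatorname{Hom}_R(N,Y)\in\mathcal F$. Here $(rf)(x)=f(xr)$ for $r\in R$, and $L$ acts through $Y$.

Indeed, $N$ is a finitely generated left ideal. So $\operatorname{Hom}_R(N,-)$ preserves finite-dimensionality and commutes with direct sums. This proves (F3) in Setting II, and for $Y=L^d\otimes V$ in Setting I. The general case follows from left exactness and (F1).

**(F4)** Let $Z_0$ be a central $L$-subalgebra of $A$. Every $Y\in\mathcal F$ is a finite direct sum of submodules $Y_\chi$, indexed by $L$-algebra maps $\chi:Z_0\to L$, with $Y_\chi$ annihilated by a power of $\ker\chi$.

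This follows from the Chinese remainder theorem, since $Z_0$ acts by scalars on each layer.

**Lemma 3.1.** *Let $K/k_0$ be a separable or finitely generated field extension. Put $S=K\otimes_{k_0}L$, and let $\mathfrak n$ be the kernel of an $L$-algebra map $S\to L$. For every $t\ge1$ there is $u\ge t$ such that*
$$\operatorname{Tor}_2^S(S/\mathfrak n^u,L)\longrightarrow \operatorname{Tor}_2^S(S/\mathfrak n^t,L)$$
*is zero.*

*Proof.* Suppose $K/k_0$ is finitely generated, so that $S$ is Noetherian. Write $\mathfrak n=F/U$ with $F$ free of finite rank. Then
$$\operatorname{Tor}_2^S(S/\mathfrak n^u,L)=(U\cap\mathfrak n^uF)/\mathfrak n^uU,$$
and the claim follows from the Artin–Rees lemma.

Suppose $K/k_0$ is separable. We show that $u=t+1$ works. Both Tor groups are filtered colimits of the corresponding groups for the finitely generated subextensions of $K$. So we may assume that $K/k_0$ is also finitely generated. Then $S_{\mathfrak n}$ is a regular local ring, and we may replace $S$ by it.

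Let $(\mathsf K_\bullet,\partial)$ be the Koszul complex on a regular system of parameters. It is a free resolution of $L$. A class in $\operatorname{Tor}_2^S(S/\mathfrak n^{t+1},L)$ is represented by some $w\in\mathsf K_2$ with $\partial w\in\mathfrak n^{t+1}\mathsf K_1$.

Suppose $w\in\mathfrak n^j\mathsf K_2$ with $j<t$. Then $\partial w\in\mathfrak n^{j+2}\mathsf K_1$. So the image of $w$ in $\mathfrak n^j\mathsf K_2/\mathfrak n^{j+1}\mathsf K_2$ is a cycle in the Koszul complex of the polynomial ring $\operatorname{gr}_{\mathfrak n}S$, and hence a boundary. Subtracting a boundary from $w$ therefore moves it into $\mathfrak n^{j+1}\mathsf K_2$. Repeating this gives $w\in\mathfrak n^t\mathsf K_2$, as required. ∎

## 4. Extending maps into layered modules

We say that an enlargement $Y\to Y'$ *kills* a class in $\operatorname{Ext}^i(-,Y)$ if the class maps to zero in $\operatorname{Ext}^i(-,Y')$.

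**Theorem 4.1.** *In either setting, the following hold for every $Y\in\mathcal F$.*

**(U)** *For every finitely generated $R$-module $M$, some enlargement of $Y$ kills all of $\operatorname{Ext}^1_R(M,Y)$.*

**(O)** *For every $X\in\mathcal F$ and every $\xi\in\operatorname{Ext}_A^2(X,Y)$, some enlargement of $Y$ kills $\xi$.*

*Proof.* By Noetherian induction, assume that $R\ne0$ and that both statements hold for $R/N$ for every nonzero ideal $N$. For a module $V$ write $V^N=\{v\in V: Nv=0\}$.

The modules $M$ for which (U) holds for all $Y$ are closed under extensions. Indeed, given $0\to M'\to M\to M''\to0$, choose $Y\to Y_1$ killing $\operatorname{Ext}^1_R(M',Y)$. The image of $\operatorname{Ext}^1_R(M,Y)$ in $\operatorname{Ext}^1_R(M,Y_1)$ then comes from $\operatorname{Ext}^1_R(M'',Y_1)$, which a second enlargement kills. In the same way, the modules $X$ for which (O) holds for all $Y$ are closed under extensions.

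**Step 1: (U) holds for $M=R/N$, where $N$ is a nonzero ideal.**

We must find an enlargement $Y'$ such that every $R$-linear map $N\to Y$ has the form $x\mapsto xe$ with $e\in Y'$.

Put $\bar A=A/NA$, and embed $Y$ in an injective $A$-module $E$. Then $E^N$ is an injective $\bar A$-module. The $A$-linear map
$$\lambda:E\to\operatorname{Hom}_R(N,E)=\operatorname{Hom}_A(N\otimes_{k_0} L,E),\qquad \lambda(e)(x)=xe,$$
is surjective with kernel $E^N$. Set
$$W=\lambda^{-1}\bigl(\operatorname{Hom}_R(N,Y)\bigr),\qquad H=W/(Y+E^N).$$
The module $H$ is a quotient of $\operatorname{Hom}_R(N,Y)$, so $H\in\mathcal F$ by (F3). Since $NW\subseteq Y$, we have an exact sequence of $\bar A$-modules
$$0\to E^N/Y^N\to W/Y\to H\to0 .$$
Its class lies in
$$\operatorname{Ext}^1_{\bar A}(H,E^N/Y^N)\cong\operatorname{Ext}^2_{\bar A}(H,Y^N).$$

By (O) for $R/N$, some enlargement $Y^N\to Y_0$ with $NY_0=0$ kills this class. The inclusion $Y^N\subseteq E^N$ extends to a map $Y_0\to E^N$. Replacing $Y_0$ by its image, we may assume that $Y^N\subseteq Y_0\subseteq E^N$. By naturality of the displayed isomorphism, the pushed-out sequence
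$$0\to E^N/Y_0\to W/(Y+Y_0)\to H\to0$$
splits.

Hence there is a submodule $Y'$ with $Y+Y_0\subseteq Y'\subseteq W$ such that
$$Y'/(Y+Y_0)\cong H,\qquad Y'+E^N=W .$$
The first relation gives $Y'\in\mathcal F$. The second gives $\lambda(Y')=\operatorname{Hom}_R(N,Y)$.

**Step 2: (U) holds when $NM=0$ for a nonzero ideal $N$.**

Change of rings gives an exact sequence, natural in $Y$,
$$\operatorname{Ext}^1_{R/N}(M,Y^N)\to\operatorname{Ext}^1_R(M,Y)\to\operatorname{Hom}_{R}\bigl(M,\operatorname{Ext}^1_R(R/N,Y)\bigr).$$
Take $Y\to Y_1$ as in Step 1. The image of $\operatorname{Ext}^1_R(M,Y)$ in $\operatorname{Ext}^1_R(M,Y_1)$ then comes from $\operatorname{Ext}^1_{R/N}(M,Y_1^N)$. By (U) for $R/N$, an enlargement of $Y_1^N$ kills this last group. Now apply (F2).

**Step 3: (U) holds in general.**

If $R$ is not prime, take nonzero ideals with $N_1N_2=0$, and apply Step 2 to $N_2M$ and $M/N_2M$.

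Let $R$ be prime with centre $Z$. The $Z$-torsion submodule of $M$ is finitely generated, so Step 2 applies to it. We may thus assume that $M$ is $Z$-torsion-free.

By Posner's theorem, a surjection $R^g\to M$ splits after inverting $Z\setminus\{0\}$. Clearing denominators, we find $0\ne z\in Z$ such that multiplication by $z$ on $M$ factors through $R^g$. It therefore induces zero on $\operatorname{Ext}^1_R(M,Y)$. The sequence $0\to M\xrightarrow{z}M\to M/zM\to0$ now gives a surjection
$$\operatorname{Ext}^1_R(M/zM,Y)\to\operatorname{Ext}^1_R(M,Y),$$
natural in $Y$. Step 2, applied to $M/zM$, completes the proof of (U).

To prove (O), we may assume that $X$ is annihilated by an ideal $\mathfrak m$ with $A/\mathfrak m\cong M_d(L)$. The ideal $\mathfrak p=\mathfrak m\cap R$ is prime, because the image of $R$ spans $A/\mathfrak m$ over $L$.

**Step 4: (O) holds when $\mathfrak p\ne0$.**

Put $\bar A=A/\mathfrak pA$. Since $A$ is free over $R$, we have $\operatorname{Ext}^j_A(\bar A,Y)=\operatorname{Ext}^j_R(R/\mathfrak p,Y)$. So the change-of-rings spectral sequence, which is natural in $Y$, reads
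$$E_2^{ij}=\operatorname{Ext}^i_{\bar A}\bigl(X,\operatorname{Ext}^j_R(R/\mathfrak p,Y)\bigr)\Longrightarrow\operatorname{Ext}^{i+j}_A(X,Y).$$
It gives a natural filtration $\operatorname{Ext}^2_A(X,Y)=F^0\supseteq F^1\supseteq F^2$. Here $F^0/F^1$ is a subquotient of $E_2^{02}$, the factor $F^1/F^2$ is a subquotient of $E_2^{11}$, and $F^2$ is the image of $\operatorname{Ext}^2_{\bar A}(X,Y^{\mathfrak p})$.

We enlarge $Y$ three times, each time calling the new module $Y$.

1. By (U), we can kill $\operatorname{Ext}^2_R(R/\mathfrak p,Y)=\operatorname{Ext}^1_R(\mathfrak p,Y)$. This moves $\xi$ into $F^1$.
2. By (U), we can kill $\operatorname{Ext}^1_R(R/\mathfrak p,Y)$. This moves $\xi$ into $F^2$.
3. By (O) for $R/\mathfrak p$ and (F2), we can now kill $\xi$.

**Step 5: (O) holds when $\mathfrak p=0$.**

Now $R$ is prime. Let $Z$ be its centre, $K$ the fraction field of $Z$, and $Q=R\otimes_ZK$. The centre acts on $X$ through an embedding $\sigma:Z\to L$, which extends to $K$.

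Apply (F4) to $Z\otimes_{k_0}L$. If $\chi$ differs from the character given by $\sigma$, then some central element of $A$ acts as $1$ on $X$ and as $0$ on $Y_\chi$. In that case $\operatorname{Ext}^2_A(X,Y_\chi)=0$. So we may replace $Y$ by its summand belonging to $\sigma$. Each nonzero $z\in Z$ then acts on $Y$ as $\sigma(z)$ plus a nilpotent operator, and hence invertibly.

Put
$$S=K\otimes_{k_0}L,\qquad \Lambda=Q\otimes_{k_0}L,$$
and let $\mathfrak n$ be the kernel of the map $S\to L$ given by $\sigma$. The ring $\Lambda$ is a central localisation of $A$, and it is free of finite rank over $S$. Both $X$ and $Y$ are $\Lambda$-modules, with $\mathfrak nX=0$ and $\mathfrak n^tY=0$ for some $t\geq1$.

For $u\ge t$ define
$$Y_u=\operatorname{Hom}_L(\Lambda/\mathfrak n^u\Lambda,\,Y),\qquad (af)(b)=f(ba).$$
There are injections $Y\to Y_t\to Y_u$, the first being $y\mapsto(b\mapsto by)$.

The module $Y_u$ is layered, because $\Lambda/\mathfrak n\Lambda$ is finite-dimensional. In Setting II, the space $\mathfrak n/\mathfrak n^2\cong\Omega_{K/k}\otimes_{K,\sigma}L$ is finite-dimensional, and hence so are $\Lambda/\mathfrak n^u\Lambda$ and $Y_u$. Thus $Y_u\in\mathcal F$ in both settings.

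A free $A$-resolution of $X$ localises to a free $\Lambda$-resolution of $X$, which is also a free $S$-resolution. Adjunction therefore gives isomorphisms, compatible as $u$ varies,
$$\operatorname{Ext}^2_A(X,Y_u)\cong\operatorname{Hom}_L\bigl(\operatorname{Tor}_2^S(S/\mathfrak n^u,X),\,Y\bigr).$$
As an $S$-module, $X$ is a direct sum of copies of $S/\mathfrak n$. By Lemma 3.1, the map $\operatorname{Ext}^2_A(X,Y_t)\to\operatorname{Ext}^2_A(X,Y_u)$ is zero for some $u$. So $Y\to Y_u$ kills $\xi$. ∎

## 5. Embedding layer by layer

The following chain resembles the cell chain of [CKLS].

**Lemma 5.1.** *There are ideals $0=J_0\subset J_1\subset\dots\subset J_s=R$ such that each $J_i/J_{i-1}$ embeds, as a left $R$-module, in a finite-dimensional $R\otimes_kL$-module $Y_i$.*

*Proof.* By the ascending chain condition, it suffices to find one such nonzero ideal in each nonzero quotient of $R$. Call that quotient $R$.

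Choose a nonzero ideal $J$ whose left annihilator $\mathfrak p$ is maximal among the left annihilators of nonzero ideals. Suppose $I_1,I_2$ are ideals with $I_1I_2\subseteq\mathfrak p$ and $I_2\not\subseteq\mathfrak p$. Then $\mathfrak p+I_1$ annihilates the nonzero ideal $I_2J$, so $I_1\subseteq\mathfrak p$. Thus $\mathfrak p$ is prime.

Let $Z$ be the centre of $R/\mathfrak p$ and let $0\neq z\in Z$. The set $\{x\in J:zx=0\}$ is an ideal whose left annihilator strictly contains $\mathfrak p$, so it is zero. Hence $J$ embeds in $J\otimes_ZK_{\mathfrak p}$. This space is finite-dimensional over $K_{\mathfrak p}$, by Posner's theorem and finite generation of $J$. Now extend scalars along a $k$-embedding $K_{\mathfrak p}\to L$. ∎

**Proposition 5.2.** *In either setting there is $Y\in\mathcal F$ that is faithful over $R$, and such that each $a\in k\subseteq R$ acts on every layer of $Y$ as the scalar $a\in L$.*

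*Proof.* Lemma 5.1 gives $R$-linear maps $f_i:J_i\to Y_i$ with kernel $J_{i-1}$. Apply (U) to $M=R/J_i$. It gives an enlargement $Y_i\to Y_i'$ such that $f_i$ extends to a map $R\to Y_i'$. In other words, there is $e_i\in Y_i'$ with
$$xe_i=f_i(x)\qquad(x\in J_i).$$
This $e_i$ is the promised right identity for the layer $J_i/J_{i-1}$.

Apply (F4) to $k\otimes_{k_0}L$. The submodule $Y_i$ lies in the summand of $Y_i'$ belonging to the multiplication map $k\otimes_{k_0}L\to L$. Replace $Y_i'$ by this summand and $e_i$ by its projection. The displayed equation is preserved.

Put $Y=\bigoplus_iY_i'$. A nonzero $x\in R$ lies in $J_i\setminus J_{i-1}$ for some $i$, and then $xe_i\ne0$. ∎

**Proof of Theorem B.** In Setting II, Proposition 5.2 gives a $k$-algebra embedding $R\to\operatorname{End}_L(Y)$ with $Y$ finite-dimensional. It remains to check the two special cases.

In case (1), each $R/\mathfrak p$ is affine. Choose a $K_{\mathfrak p}$-basis, containing $1$, of its central localisation. Let $K'$ be the subfield of $K_{\mathfrak p}$ generated over $k$ by the structure constants and by the coordinates of finitely many generators of $R/\mathfrak p$. The $K'$-span of the basis contains $R/\mathfrak p$, so $K'$ contains its centre. Hence $K_{\mathfrak p}=K'$ is finitely generated.

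In case (2), $K_{\mathfrak p}$ is separable over $k$, of transcendence degree $d\le\operatorname{GKdim}(R/\mathfrak p)<\infty$. Every finitely generated subextension $K'$ has $\dim\Omega_{K'/k}\le d$. Hence $\dim\Omega_{K_{\mathfrak p}/k}\le d$. ∎

In Setting I the layers may have infinite multiplicities. The next lemma absorbs them into a commutative coefficient ring.

**Lemma 5.3.** *Let $B$ be a commutative ring and let $W_1,\dots,W_r$ be $B$-modules. Put $H_{ii}=B$, and $H_{ij}=\operatorname{Hom}_B(W_j,W_i)$ for $i<j$. There is a commutative $B$-algebra $C\supseteq B$ that contains each $H_{ij}$ as a $B$-submodule, in such a way that composition $H_{ij}\times H_{jl}\to H_{il}$ is multiplication in $C$.*

*Proof.* Split each subset $I\subseteq\{1,\dots,r-1\}$ into maximal runs $\{i,i+1,\dots,j-1\}$. Let $C_I$ be the tensor product over $B$ of the corresponding modules $H_{ij}$, with $C_\emptyset=B$. Put $C=\bigoplus_IC_I$.

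Define $C_IC_{I'}=0$ if $I\cap I'\ne\emptyset$. Otherwise, each maximal run of $I\cup I'$ is a concatenation of maximal runs of $I$ and of $I'$. Multiply pure tensors by composing their factors along each concatenation.

This rule is $B$-multilinear. It is commutative, since the order of composition depends only on the positions of the runs. A triple product is zero unless the three sets are pairwise disjoint, and in that case both bracketings compose the same maps in the same order. Finally, $H_{ij}=C_{\{i,\dots,j-1\}}$. ∎

**Proposition 5.4.** *There are a commutative $k$-algebra $C$ and an injective ring homomorphism $\rho_0:R\to M_n(C)$ into block upper triangular matrices, such that $\rho_0(a)-aI_n$ is strictly block upper triangular for all $a\in k$.*

*Proof.* Take $Y$ from Proposition 5.2 in Setting I, with nonzero layers $L^{d_i}\otimes W_i$ for $1\le i\le r$. Split the filtration as vector spaces, so that $Y=\bigoplus_iW_i^{d_i}$.

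Then $R$ acts faithfully by block upper triangular matrices. The $(i,j)$ block has entries in $\operatorname{Hom}_L(W_j,W_i)$ for $i<j$, and in $L$ for $i=j$. The diagonal blocks of $a\in k$ are the scalar $a$. Apply Lemma 5.3 with $B=L$, and put $n=\sum d_i$. ∎

This already embeds $R$, as a ring, in matrices over a commutative ring.

## 6. Making the embedding linear over $k$

In this section, unadorned tensor products are over $k$. A finite-dimensional commutative $k$-algebra $G$ is *Frobenius* if $G\cong\operatorname{Hom}_k(G,k)$ as $G$-modules.

**Lemma 6.1.** *Let $G$ be a commutative Frobenius $k$-algebra and $C$ a commutative $k$-algebra. Let $D$ be a commutative $G$-algebra with a non-zero-divisor $\theta$ such that $D/\theta D=G\otimes C$ as $G$-algebras. For every $r\ge1$ there are a commutative $k$-algebra $C'$, $k$-algebra maps $\sigma_1,\dots,\sigma_r:C\to C'$, and a $G$-algebra map $\phi:D\to M_r(G\otimes C')$ into upper triangular matrices, such that:*

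**(a)** *the $j$-th diagonal entry of $\phi$ is the map $D\to G\otimes C\xrightarrow{1\otimes\sigma_j}G\otimes C'$;*

**(b)** *the $(j,j+1)$ entry of $\phi(\theta)$ has the form $1\otimes\delta_j$, and $\sigma_1(c)\delta_1\cdots\delta_{r-1}\ne0$ for every nonzero $c\in C$.*

*Proof.* By induction on $r$, we construct a commutative $k$-algebra $B$, $k$-algebra maps $\sigma_j:C\to B$, $B$-modules $W_j$, and a $D\otimes B$-module $P$ with the following properties.

* As a $G\otimes B$-module, $P=\bigoplus_{j=1}^rG\otimes W_j$.
* Each $P_j=\bigoplus_{i\le j}G\otimes W_i$ is a submodule, and $D$ acts on $P_j/P_{j-1}$ through $D\to G\otimes C\xrightarrow{1\otimes\sigma_j}G\otimes B$.
* The map $P_{j+1}/P_j\to P_j/P_{j-1}$ induced by $\theta$ is $1\otimes\delta_j$, with $\delta_j\in\operatorname{Hom}_B(W_{j+1},W_j)$. The map $\sigma_1(c)\delta_1\cdots\delta_{r-1}:W_r\to W_1$ is nonzero for $c\ne0$.

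This suffices. Since $G$ is finite-dimensional,
$$\operatorname{Hom}_{G\otimes B}(G\otimes W_j,G\otimes W_i)=G\otimes\operatorname{Hom}_B(W_j,W_i),$$
so Lemma 5.3 converts the action of $D$ on $P$ into the required map $\phi$.

For $r=1$, take $B=W_1=C$ and $\sigma_1=\mathrm{id}$. Given the data for $r$, we add a new bottom layer with index $0$.

Put $B'=C\otimes B$ and $\sigma_0(c)=c\otimes1$. Make $W_1$ a $B'$-module through $c\otimes b\mapsto\sigma_1(c)b$. Choose an embedding $\iota:W_1\to W_0$ in an injective $B'$-module. Then
$$F=G\otimes W_0\cong\operatorname{Hom}_k(G,W_0)$$
is injective over $G\otimes B'$. This ring equals $\Gamma/\theta\Gamma$, where $\Gamma=D\otimes B$. The map $1\otimes\iota:P_1\to F$ is $\Gamma$-linear.

Write $P=\Phi/U$ with $\Phi$ free over $\Gamma$, and for $p\in P_1$ let $\tilde p\in\Phi$ denote a lift. Since $\theta$ is a non-zero-divisor on $\Phi$, the rule $p\mapsto\theta\tilde p$ defines a $\Gamma$-linear injection $P_1\to U/\theta U$. By injectivity of $F$, there is a $\Gamma$-linear map $h:U\to F$ with
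$$h(\theta\tilde p)=(1\otimes\iota)(p)\qquad(p\in P_1).$$

Regard $F$ as a module over $D\otimes B'\cong C\otimes\Gamma$, with the new factor $C$ acting through $\sigma_0$. Push out the exact sequence
$$0\to C\otimes U\to C\otimes\Phi\to C\otimes P\to0$$
along $c\otimes u\mapsto\sigma_0(c)h(u)$. The result is an exact sequence of $D\otimes B'$-modules
$$0\to F\to P'\to C\otimes P\to0 .$$
It splits over $G\otimes B'$, because $F$ is injective over that ring.

So $P'$ has the required form, with modules $W_0,\,C\otimes W_1,\dots,C\otimes W_r$. The old maps $\sigma_j$ and $\delta_j$ are replaced by their base changes to $B'$. By the choice of $h$, the new map is $\delta_0(c\otimes w)=\sigma_0(c)\iota(w)$. For $w\in W_r$ we have
$$\sigma_0(c)\delta_0\delta_1\cdots\delta_{r-1}(1\otimes w)=\iota\bigl(\sigma_1(c)\delta_1\cdots\delta_{r-1}w\bigr).$$
If $c\ne0$, this is nonzero for some $w$. Renumbering completes the induction. ∎

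**Proof of Theorem A.** Take $\rho_0:R\to M_n(C)$ from Proposition 5.4, with $r$ diagonal blocks. Let $\theta$ be an indeterminate. Multiplying the $(i,j)$ block by $\theta^{j-i}$ gives a ring homomorphism
$$\rho:R\to M_n(C[\theta])$$
that remains injective modulo $\theta^r$. We shall embed $R$ as a $k$-algebra in matrices of size $nr$.

*Reduction to finitely generated fields.* Suppose that for each finitely generated subfield $k_\alpha\subseteq k$ we have a $k_\alpha$-algebra embedding $R\to M_{nr}(C_\alpha)$ with $C_\alpha$ commutative. Let $C_\infty$ be the quotient of $\prod_\alpha C_\alpha$ by the ideal of families that vanish for all sufficiently large $k_\alpha$.

The induced map $R\to M_{nr}(C_\infty)$ is injective and sends $k$ to scalar matrices. This makes $C_\infty$ a $k$-algebra and the embedding $k$-linear. So, keeping $\rho$ fixed, we may assume that $k$ is finitely generated over its prime field $k_0$.

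*A commutative ring containing both actions of $k$.* Choose a separating transcendence basis $s_1,\dots,s_g$ of $k/k_0$, and write
$$\rho(s_i)=s_iI_n+\theta X_i .$$
The $X_i$ are strictly block upper triangular, so $X_i^r=0$. They commute with $\rho(R)$ and with each other, because $\theta$ is a non-zero-divisor. Put
$$D=C[\theta,x_1,\dots,x_g]/(x_1^r,\dots,x_g^r).$$
Let $\pi:D\to M_n(C[\theta])$ be the $C[\theta]$-algebra map with $\pi(x_i)=X_i$.

The field $k$ is formally étale over $k_0[s_1,\dots,s_g]$, and the ideal $\mathfrak a=(\theta x_1,\dots,\theta x_g)$ of $D$ is nilpotent. So there is a ring homomorphism $\kappa:k\to D$ with
$$\kappa(s_i)=s_i+\theta x_i,\qquad \kappa(a)\equiv a\pmod{\mathfrak a}\quad(a\in k).$$

The maps $\pi\kappa$ and $\rho|_k$ take values in the commutative ring generated by $\pi(D)$ and $\rho(k)$. They agree on the $s_i$. They also agree modulo the nilpotent ideal of strictly block upper triangular matrices in that ring. By uniqueness of étale liftings,
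$$\pi\kappa=\rho|_k .$$

The algebra $G=k[x_1,\dots,x_g]/(x_1^r,\dots,x_g^r)$ is Frobenius. Make $D$ a $G$-algebra through $\kappa$ and $x_i\mapsto x_i$. Then $D/\theta D=G\otimes C$, so Lemma 6.1 supplies $C'$, $\sigma_j$, $\delta_j$ and $\phi$.

*The new representation.* Let $D$ act on $M=C[\theta]^n$ through $\pi$, and on $P=(G\otimes C')^r$ through $\phi$. Put
$$T=M\otimes_DP .$$
The ring $R$ acts on $T$ through $\rho$, and this action commutes with $C'$. An element $a\in k$ acts as $\pi\kappa(a)\otimes1=1\otimes\phi\kappa(a)$, which is the scalar $a\in C'$. So we have a $k$-algebra map
$$R\to\operatorname{End}_{C'}(T).$$

*The module $T$ is free of rank $nr$.* Let $p_1,\dots,p_r$ be the standard basis of $P$ over $G\otimes C'$, and let $P_j$ be the span of $p_1,\dots,p_j$. By (a),
$$P_j/P_{j-1}=(D/\theta D)\otimes_{C,\sigma_j}C' .$$
Since $\theta$ is a non-zero-divisor on $D$ and on $M$, a free $D$-resolution of $M$ reduces modulo $\theta$ to a resolution of $M/\theta M=C^n$. Its terms are free over $C$. Hence
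$$\operatorname{Tor}^D_i(M,P_j/P_{j-1})=\operatorname{Tor}^C_i(C^n,C'),$$
which is $(C')^n$ for $i=0$ and zero for $i>0$.

Therefore the modules $T_j=M\otimes_DP_j$ form a filtration of $T$ whose factors are free of rank $n$ over $C'$. Thus $T\cong(C')^{nr}$.

*The action is faithful.* Let $0\ne a\in R$. Write $\rho(a)=\theta^db$, where $d<r$ and the reduction $\bar b\in M_n(C)$ of $b$ modulo $\theta$ is nonzero. Choose an entry $\bar b_{il}\ne0$, and let $v$ be the $l$-th standard basis vector of $M$. Since $\phi(\theta)$ is strictly upper triangular,
$$a(v\otimes p_{d+1})=bv\otimes\theta^dp_{d+1}=bv\otimes\delta_1\cdots\delta_d\,p_1 .$$
This element lies in $T_1=C^n\otimes_{C,\sigma_1}C'$. Its $i$-th coordinate is $\sigma_1(\bar b_{il})\delta_1\cdots\delta_d$, which is nonzero by (b).

So $R$ embeds as a $k$-algebra in $M_{nr}(C')$. ∎

Theorem A extends to many rings that do not contain a field.

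**Corollary 6.2.** *Let $R$ be a left Noetherian PI ring with no element of additive order $p^2$ for any prime $p$. Then $R$ embeds in a matrix ring over a commutative ring.*

*Proof.* The additive torsion ideal $\mathfrak t$ is finitely generated as a left ideal. So it has finite exponent $m$, which is squarefree by hypothesis. If $mx\in\mathfrak t$, then $x\in\mathfrak t$ and $mx=0$. Thus $\mathfrak t\cap mR=0$, and $R$ embeds in
$$(R\otimes_{\mathbb Z}\mathbb Q)\times\prod_{p\mid m}R/pR .$$
Apply Theorem A to each nonzero factor. Finally, a finite product $\prod_i M_{n_i}(C_i)$ embeds in $M_n(\prod_i C_i)$ with $n=\prod_i n_i$. ∎

The additive hypothesis cannot be omitted: Bergman [Be] constructed a finite ring that embeds in no matrix ring over a commutative ring.
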